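# A short proof of the classification of tropical surface singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

H. Markwig, T. Markwig and Shustin [MMS, Theorem 2] classified the possible singular points of a generic singular tropical surface of maximal-dimensional geometric type. Such a point is a vertex, a specified point of an edge, or a barycentre of a triangle or trapezoid extending a 2-cell.

**Previous work.** The proof in [MMS] runs through the flags of flats of a Gale dual, classifies the lattice polytopes that arise, and computes each case separately. It quotes the classifications of empty bipyramids [Sc], of tetrahedra with a single non-vertex lattice point in the interior [R] (see also [K]), and of polygons with one interior lattice point. I know of no other proof, and the sequel [MMS2] quotes the theorem.

Some ingredients have other treatments. Dickenstein and Tabera [DT] and Sinichkin [Si] characterise tropical singular points in any dimension. Blanco and Santos [BS] classify all lattice 3-polytopes with five lattice points.

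**What is new.** We give a short proof based on one observation. Among the terms outside a subspace containing the circuit, a largest one spans with the circuit a pyramid having no further lattice points. Two short residue computations then give the possible heights, and one telescoping sum gives all the barycentre formulas. No matroid theory and no classification of six-point polytopes is needed.

No lemma of [MMS] and none of the results above is assumed. Parts (b) and (c), which are the bulk of the original proof, are proved from scratch in §§3–5. The normal forms in part (a), which [MMS] quotes, are derived in §6 from White's theorem on empty tetrahedra. Section 7 recovers the finer information in [MMS, §§4.5–4.6].

**A correction.** In [MMS, §4.6] the "generalised midpoint" of a trapezoid is computed as the plain average of its vertices, on the grounds that two lattice heights must be ±1. These heights can also be ±2, and §8 shows that the plain average can then be wrong. The vertices must be weighted just as for triangles. We prove the theorem under its original hypotheses with this weighting, which gives the printed formula when the heights are 1 and −1.

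## 2. The theorem

Let $\Delta\subset\mathbb R^3$ be a three-dimensional lattice polytope, $A=\Delta\cap\mathbb Z^3$ and $s=|A|$. For $u\in\mathbb R^A$ put
$$w_m(x)=u_m+m\cdot x,\qquad F=\max_{m\in A}w_m,\qquad A_x=\{m:w_m(x)=F(x)\}.$$
The tropical surface $S$ is the corner locus of $F$. The sets $A_x$ are the *marked cells*, and their convex hulls form the dual subdivision. A point of $A$ is *marked* if it lies in some $A_x$. A *circuit* is a minimal affinely dependent set.

A point $p$ is *singular* if $p=-\operatorname{val}q$, where $q$ is a singular point in the torus of a surface $\sum_{m\in A}a_mX^m=0$, defined over the complex Puiseux series, that tropicalises to $S$. After adding a constant to $u$, the last condition reads $F(x)=\max(-\operatorname{val}a_m+m\cdot x)$.

We assume that $S$ has a singular point and satisfies the hypotheses of [MMS]:

- **(H1)** The cone of vectors inducing the same marked cells as $u$ has codimension one.
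- **(H2)** The surfaces with the same unmarked subdivision as $S$ form a family of dimension $s-2$.
- **(H3)** $S$ is generic in the sense of [MMS, §3], recalled in §3 below.

For a marked cell $Z$, let $Q=\{x:Z\subseteq A_x\}$ be the dual cell. On its affine span $\Lambda$ the terms of $Z$ have a common value $w_Z$. Put
$$d_m=w_Z-w_m\quad\text{on }\Lambda,\qquad\text{so that}\qquad Q=\{x\in\Lambda:d_m(x)\ge0\text{ for all }m\}.$$
Extensions of $Q$ arise by keeping only some of these inequalities.

- If $\dim Z=2$, let $h(m)$ be the signed lattice height of $m$ over the plane of $Z$. For $h(m)\ne0$, the zero $V_m$ of $d_m$ is a *virtual vertex*.
- If $\dim Z=1$, let $\bar m\in\mathbb Z^2$ be the image of $m$ under the lattice projection sending the line of $Z$ to $0$. Take a cyclic sequence $(m_i)$ in $A$ whose *weights* $\mu_i=\det(\bar m_i,\bar m_{i+1})$ are nonzero. It defines a *virtual polygon* with sides $L_i=\{d_{m_i}=0\}$ and vertices $V_i=L_i\cap L_{i+1}$. Its *weighted barycentre* is $\sum\mu_iV_i/\sum\mu_i$. As in [MMS, §4.5.2], the weights may have mixed signs.

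**Theorem.** *Exactly one circuit $Z$ lies in a marked cell, and every marked cell not containing $Z$ is a simplex. There are finitely many singular points, all in the relative interior of the cell $Q$ dual to $Z$. Up to integral unimodular affine equivalence, one of the following holds.*

**(a)** *$Q$ is a vertex, and it is the only singular point. There are two cases.*

- **(a.1)** *$Z=\{0,e_1,e_2,e_3,(1,a,b)\}$ with $\gcd(a,b)=1$. The vertex is adjacent to six edges and nine 2-cells.*
- **(a.2)** *$Z$ consists of the vertices and the interior lattice point of $\operatorname{conv}(0,e_1,e_2,v)$, where $v$ is one of*
$$(3,3,4),\ (2,2,5),\ (2,4,7),\ (2,6,11),\ (2,7,13),\ (2,9,17),\ (2,13,19),\ (3,7,20).$$
*The vertex is adjacent to four edges and six 2-cells. Its multiplicity, the lattice volume of the tetrahedron, is the last coordinate of $v$.*

**(b.1)** *$Z$ is the triangle $(0,0,0),(0,1,2),(0,2,1)$ with its centre. The edge $Q$ is adjacent to three 2-cells, and each end of $Q$ to four edges and six 2-cells. For each singular point $p$ there are $m,m'\in A$ whose heights are, up to a common sign, one of the following.*

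- *$(1,-1)$ or $(3,-3)$. Then $p$ is the midpoint of $[V_m,V_{m'}]\supseteq Q$.*
- *$(3,-1)$. Then $p$ divides $[V_m,V_{m'}]\supseteq Q$ in the ratio $1:3$.*
- *$(3,1)$. Then $p$ lies on the ray from $V_m$ containing $Q$, at the distance (3) below, which depends on six coefficients.*

*Virtual vertices of height $\pm3$ are ends of $Q$. If $Q$ is unbounded, only the last case occurs.*

**(b.2)** *$Z$ is a unit square. The edge $Q$ is bounded and adjacent to four 2-cells, and each end is adjacent to five edges and eight 2-cells. The midpoint of $Q$ is the only singular point.*

**(c)** *$Z=\{0,\pm e_3\}$ and $Q$ is a 2-cell. Each singular point is the weighted barycentre of one of the finitely many virtual triangles or trapezoids. For a trapezoid the weights are $(h,h,-h',-h')$, with distinct $h,h'\in\{\pm1,\pm2\}$.*

Cases (b.1.1) and (c.1) of [MMS] are those in which the virtual cell is $Q$ itself. The others are its cases (b.1.2) and (c.2).

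## 3. Ties and empty pyramids

**The circuit.** The cone in (H1) is relatively open in the space cut out by the equations $\lambda\cdot u=0$, where $\lambda$ runs over the affine dependences supported in a single marked cell. So there is exactly one such $\lambda$ up to scale. Its support is a circuit $Z$. Marked cells not containing $Z$ are affinely independent, and marked points outside $Z$ are vertices of the subdivision.

**Concavity.** A surface with the given unmarked subdivision is determined by the $u_m$ at the vertices, up to a common constant. Suppose some point of $A$ is unmarked, so that it is a non-vertex outside $Z$. Either $Z$ contains a second non-vertex, or $\lambda\cdot u=0$ constrains the vertex values. Both give dimension at most $s-3$, contrary to (H2).

So every point is marked. Hence, if $k\in A$ is a convex combination $\sum\theta_im_i$ of points of $A$, then
$$w_k\ge\sum\theta_iw_{m_i}.\tag{1}$$
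Indeed, the difference is constant, and it is nonnegative wherever $w_k=F$.

Call a set of lattice points *empty* if its convex hull contains no other lattice point. By (1), marked cells are empty.

The second assertion of the next lemma is the easy half of the criterion in [DT].

**Lemma 1.** *If $p$ is singular, then $A_p=Z$. Moreover, for every proper affine subspace $H$, the maximum of $w_m(p)$ over $A\setminus H$ is attained at least twice.*

*Proof.* Put $b_m=a_mq^m$. The vanishing at $q$ of the polynomial and its logarithmic derivatives says that
$$\sum_m\ell(m)\,b_m=0\quad\text{for every affine function }\ell.$$
As all points are marked, $-\operatorname{val}a_m\le u_m$. Equality holds at vertices, hence off $Z$. The coefficients of $t^{-F(p)}$ in the $b_m$ form a nonzero affine dependence supported in $A_p$, so its support is $Z$. Thus equality holds on $Z$ too. Therefore $-\operatorname{val}b_m=w_m(p)$ for all $m$, and $A_p=Z$.

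Now choose $\ell$ vanishing on $H$ and nowhere on $A\setminus H$. The lowest-order terms of the sum must cancel, so there are at least two. ∎

**Genericity.** Work in $\mathbb R^A$ modulo constants, and let $L=\{(m\cdot x)_m:x\in\mathbb R^3\}$. The polynomials singular at $(1,1,1)$ tropicalise to a fan of dimension $s-5$. Its cones are *weight classes*: sets of vectors whose coordinates are ordered in a given way, equalities included. Under (H1), hypothesis (H3) requires that each such cone $C$ with $u\in C+L$ satisfy
$$\dim C=s-5,\qquad\dim(C+L)=s-2.$$

Apply this to the class of $(w_m(p))=(-\operatorname{val}b_m)$. The first condition says that the $w_m(p)$ take $s-4$ distinct values. The second says that $\operatorname{span}C\cap L=0$. Counting $r$ equal terms as $r-1$ *ties*, we obtain the only consequence of (H3) that we use:

> **(G)** At a singular point $p$ there are exactly four ties. As linear equations in $x$, they have $p$ as their only solution.

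There are finitely many patterns of ties, so there are finitely many singular points.

**Small circuits.** If $\dim Z=1$, emptiness makes $Z$ three consecutive lattice points. If $\dim Z=2$, recall that empty triangles are unimodular. So $\lambda$ is $(1,1,-1,-1)$ or $(1,1,1,-3)$. Thus $Z$ is a unit square, or a *centred triangle* $\{0,f_1,f_2,f_3\}$, where $f_1,f_2$ is a lattice basis of the plane and $f_1+f_2+f_3=0$. The latter is the configuration in (b.1).

Let $x$ be in the relative interior of $Q$, and let $H\supseteq Z$ be a proper affine subspace. Write $N_x(H)$ for the set of $m\in A\setminus H$ minimising the positive number $d_m(x)$. At a singular point, $|N_p(H)|\ge2$ by Lemma 1.

**Lemma 2.** *If $m\in N_x(H)$, then $Z\cup\{m\}$ is empty.*

*Proof.* Another lattice point of the pyramid would be $k=\theta m+(1-\theta)z$, with $z\in\operatorname{conv}Z$ and $0<\theta<1$. Then $k\notin H$, and (1) gives $d_k(x)\le\theta d_m(x)<d_m(x)$. ∎

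**Lemma 3.** *Suppose $Z\cup\{m\}$ is empty, with $m$ at lattice distance $h\ge1$ from the affine span of $Z$. Then $h=1$, or $Z$ is a centred triangle and $h=3$.*

*Proof.* Let $h\ge2$. In the lattice of the pyramid's affine span, write $0\in B=\operatorname{conv}Z\subset\mathbb R^r$ and $m=(-v,h)$. The section at height one is $(-v+(h-1)B)/h$. So no point of $(h-1)B$ is congruent to $v$ modulo $h\mathbb Z^r$. For the segment and the square we may take $B\supseteq[0,1]^r$, a contradiction.

For the centred triangle, write $v\equiv\sum r_if_i$, numbered so that $0\le r_1\le r_2\le r_3<h$. Consider the cyclic gaps
$$g_1=r_2-r_1,\qquad g_2=r_3-r_2,\qquad g_3=h+r_1-r_3.$$
Subtracting $r_i(f_1+f_2+f_3)=0$ gives, with indices modulo 3,
$$v\equiv g_if_{i+1}+(g_i+g_{i+1})f_{i+2}\in(h+g_i-g_{i+2})B.$$
Hence $g_i\ge g_{i+2}$ for all $i$, so all gaps equal $g=h/3$. Then $m/g$ is a lattice point of $[0,m]$, which forces $g=1$. ∎

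## 4. Proof of (b)

Let $Z$ span a plane $H$. The ends of $Q$ are dual to pyramids over $Z$, because a marked cell carries only one dependence. Counting their faces gives the adjacency numbers.

Let $p$ be singular. The circuit uses three of the four ties, so $N_p(H)=\{m,m'\}$. Take $h$ as the first coordinate and parametrise $\Lambda$ by its first coordinate. Then $d_k(x)=h(k)(V_k-x)$, and the fourth tie reads
$$h(m)(V_m-p)=h(m')(V_{m'}-p)>0.\tag{2}$$
By (G), $h(m)\ne h(m')$. By Lemmas 2 and 3, the heights lie in $\{\pm1\}$ for the square and in $\{\pm1,\pm3\}$ for the triangle. Now (2) gives the stated positions. If the heights have opposite signs, then $Q\subseteq[V_m,V_{m'}]$, so $Q$ is bounded.

The end of $Q$ between $p$ and $V_m$ is $V_k$, for some marked cell $Z\cup\{k\}$. Since $d_k(p)\ge d_m(p)$, we have $V_k=V_m$ whenever $|h(k)|\le|h(m)|$. By Lemma 3 this holds always for the square, and for the triangle when $|h(m)|=3$. In particular, (b.2) follows.

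Finally, take the triangle in the coordinates of (b.1), with $m=(3,i,j)$ and $m'=(1,i',j')$. The last two coordinates on $\Lambda$ are $y=u_{011}-u_{021}$ and $z=u_{011}-u_{012}$. By (2),
$$V_m-p=\frac{V_{m'}-V_m}{2}=\frac{u_{000}}3-\Big(\frac{u_{m'}}2-\frac{u_m}6\Big)-\Big(\frac{i'}2-\frac i6\Big)y-\Big(\frac{j'}2-\frac j6\Big)z.\tag{3}$$
This is the formula of [MMS, §4.3.2]. ∎

## 5. Proof of (c)

Let $Z=\{0,\pm e_3\}$ and $R=\mathbb Re_3$. Identify $\Lambda$ with $\mathbb R^2$, with the singular point $p$ as origin. Then $d_m(x)=d_m(p)-\bar m\cdot x$. The circuit uses two ties, so two remain.

*Triangle case.* Suppose $N_p(R)$ lies in no plane through $R$. For every such plane $H$, the set $N_p(R)\setminus H=N_p(H)$ has at least two points. Hence $N_p(R)=\{m_1,m_2,m_3\}$, with pairwise independent projections.

*Trapezoid case.* Otherwise $N_p(R)$ lies in a plane $H\supset R$. Then $N_p(R)=\{m_1,m_3\}$ and $N_p(H)=\{m_2,m_4\}$, and the sides $L_1,L_3$ are parallel.

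Write $n_i=\bar m_i$ and $d_i=d_{m_i}$, with cyclic indices. In both cases the ties say that $d_{i-1}(p)=d_{i+1}(p)$ for all $i$. By (G),
$$\sum\mu_i=\det(n_1-n_3,\,n_2-n_4)\ne0.$$
Let $J(a,b)=(b,-a)$. Cramer's rule gives $\mu_iV_i=J\big(d_i(p)n_{i+1}-d_{i+1}(p)n_i\big)$. Therefore
$$\sum\mu_iV_i=J\sum\big(d_{i-1}(p)-d_{i+1}(p)\big)n_i=0.\tag{4}$$
So $p$ is the weighted barycentre.

It remains to find the weights of a trapezoid. The following lemma streamlines an argument from [MMS, §4.5.1].

**Lemma 4.** *Let $m\in N_x(R)$ and $m'\in N_x(H)$, where $H$ is the plane through $R$ and $m$. Then some integral linear form equals $1$ at both $\bar m$ and $\bar m'$, and $\det(\bar m,\bar m')$ divides $\bar m-\bar m'$. The same holds if $Z\cup\{m,m'\}$ is a three-dimensional marked cell.*

*Proof.* Both projections are primitive by Lemmas 2 and 3. Choose coordinates with $\bar m=(0,1)$ and $\bar m'=(D,b)$, where $1\le b\le D$. We must show that $b=1$.

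Suppose $b\ge2$, and put $j=\lfloor D/b\rfloor$. The convex combinations
$$\Big(1-\frac{jb}D\Big)m+\frac jD\,m'+\frac{j(b-1)}D\,z,\qquad z\in[-e_3,e_3],$$
form a vertical segment over $(j,1)$ with endpoints in $\frac1D\mathbb Z^3$. Its length is at least $(D-1)/D$, because
$$2j(b-1)=jb+b-2+(j-1)(b-2)\ge D-1.$$
So it contains a lattice point $k$. Then $k\notin H$, and (1) gives $d_k(x)<d_{m'}(x)$, since $d_m(x)\le d_{m'}(x)$. This contradicts the choice of $m'$. For a marked cell, $k$ contradicts emptiness. ∎

In the trapezoid case, $n_1$ and $n_3$ are distinct, primitive and parallel. Take them to be $\pm(1,0)$, and write $n_2=(a,h)$ and $n_4=(a',h')$. The weights are $(h,h,-h',-h')$, so $h\ne h'$. Lemma 4 gives $a\equiv1$ and $a\equiv-1\pmod h$. Thus $h\mid2$, and likewise $h'\mid2$. ∎

## 6. Proof of (a)

If $\dim Z=3$, then $Q$ is a point, and by Lemma 1 it is the only singular point. The empty circuit $Z$ is a triangular bipyramid or a tetrahedron with an interior point. This gives the adjacency numbers.

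At this stage [MMS] quotes the normal forms. We derive them from the following result. Applying it to a largest subtetrahedron is an idea of [BS].

**White's theorem [W].** *Every empty lattice tetrahedron admits an integral affine function taking the values $0,0,1,1$ at its vertices, in some order.*

Replacing $\phi$ by $1-\phi$, we may make this function vanish at any chosen vertex.

**Bipyramids.** Write the dependence as $a_1m_1+a_2m_2+a_3m_3=a_4m_4+a_5m_5$, with all $a_i>0$ and $a_4\le a_5$. After renumbering $m_1,m_2,m_3$, White's theorem gives $\phi=(1,1,0,0)$ on $m_1,\dots,m_4$. Then $0<\phi(m_5)=(a_1+a_2)/a_5<2$, so $\phi(m_5)=1$.

Thus $m_1m_2m_5$ is a unimodular triangle, and $m_3m_4$ is a primitive segment in an adjacent lattice plane. Sending $m_1,m_2,m_5,m_3$ to $0,e_2,e_3,e_1$ gives (a.1).

**Tetrahedra.** Put the interior point at $0$. Let the vertices $m_1,\dots,m_4$ generate a sublattice of index $g$. Let $gv_i$ be the lattice volume of the subtetrahedron omitting $m_i$, so that $\sum v_im_i=0$.

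Any two vertices $m_i,m_j$ extend to a lattice basis, since the triangle $0m_im_j$ is empty. In that basis the other two vertices have last coordinates $\pm gv_k$ and $\pm gv_l$. Hence the $v_i$ are pairwise coprime, and:

> (∗) If $r\mid g$, an integral linear form vanishing modulo $r$ at two vertices vanishes modulo $r$ at all four.

Also $g$ is odd. Otherwise the five points lie in at most four classes modulo 2, and some midpoint is a sixth lattice point.

We record linear forms by their values at the four vertices. White's theorem gives forms $\phi_i$ with values $1,1,0$, in some order, at the vertices other than $m_i$. So each $v_i$ divides a sum of two others. Number the vertices so that $v_4$ is largest, $\phi_4=(1,1,0,*)$ and $v_1\le v_2$. Then $(v_1+v_2)/v_4$ is $1$ or $2$.

*Case 1: $\phi_4=(1,1,0,-1)$.* Suppose $g>1$. Then $\phi_2\ne(1,*,0,1)$, by (∗) applied to $\phi_2-\phi_4$. So $\phi_2$ or $\phi_2+\phi_4$ has the form $(1,*,1,0)$. Symmetrically, there is a form $(*,1,1,0)$. By (∗), both are congruent to $(1,1,1,0)$ modulo $g$. Subtracting $\phi_4$ contradicts (∗). Hence $g=1$.

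Write $(v_i)=(a,b,c,a+b)$, with $a\le b$ and $c<a+b$. The number $b$ divides $a+c$ or $2a$. In the latter case $b\le2$, so again $b\mid a+c$ by coprimality. Likewise $a\mid b+c$. Since $a+c<3b$, there are two possibilities.

- $c=b-a$. Then $a\mid2$. Also $c$ divides $a+b$ or $3a$, so $c\mid3$. We get $(1,2,1,3)$, $(2,3,1,5)$, $(1,4,3,5)$ and $(2,5,3,7)$.
- $c=2b-a$. Then $a\mid3$ and $b<2a$. We get $(1,1,1,2)$, $(3,4,5,7)$ and $(3,5,7,8)$. The last is impossible, as $7$ divides none of $8,11,13$.

*Case 2: $\phi_4=(1,1,0,-2)$.* Here $v_1=v_2=v_4$, so all $v_i=1$ and $\phi_i(m_i)=-2$. Suppose $g>1$. Applying (∗) to $\phi_3-\phi_4$ excludes $\phi_3=(1,1,-2,0)$. So we may assume $\phi_3=(1,0,-2,1)$.

Since $\phi_4-\phi_3=(0,1,2,-3)$, (∗) gives $3\nmid g$. Comparison with $\phi_4$ and $\phi_3$ now excludes $\phi_1=(-2,1,0,1)$ and $\phi_1=(-2,0,1,1)$. Hence $\phi_1=(-2,1,1,0)$. The determinant of $\phi_1,\phi_3,\phi_4$ on $m_1,m_2,m_3$ is $-5$. So $g=5$ and these forms are lattice coordinates, which determines the tetrahedron.

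*Identification.* If $g=1$, the vector $(v_i)$ determines the tetrahedron, since the lattice is $\mathbb Z^4/\mathbb Z(v_i)$. In the first seven tetrahedra of (a.2), the respective points
$$(1,1,1),\ (1,1,2),\ (1,2,3),\ (1,3,5),\ (1,3,5),\ (1,4,7),\ (1,5,7)$$
give as subvolumes exactly the seven vectors found, up to order. In the eighth, order the vertices as $0,e_1,(3,7,20),e_2$ and move $(1,2,5)$ to the origin. Then $3x+2y-z$, $-x$ and $z-3y$ are the forms $\phi_1,\phi_3,\phi_4$ of Case 2.

This completes the proof of the theorem. ∎

## 7. More on case (c)

The following supplements recover the detailed description in [MMS, §§4.5–4.6]. For a trapezoid, *height* means lattice height over the plane $H$ through $Z$, $m_1$ and $m_3$.

**Proposition.**

1. *Each side of the polygons in §5 contains an edge of $Q$, except possibly a trapezoid side of height $\pm1$ when $Q$ has an edge of height $\pm2$. In particular, if the weights have one sign, the polygon is convex and contains $Q$.*
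2. *Up to order and sign, the weights of a triangle in §5 are $(1,1,1)$, $(2,1,1)$, $(3,2,1)$, $(3,3,3)$ or $(k,1,-1)$ with $k\ge1$. They determine $(n_1,n_2,n_3)$ up to $GL_2(\mathbb Z)$. The vectors $m_i-m_j$ are primitive.*
3. *If $Q$ is a triangle, its weighted barycentre $p$ is singular. The same holds if $Q$ is a trapezoid with heights $\pm1$ and $d_1(p)\le d_2(p)$.*

*Proof.* (1) For $m\in A\setminus R$, the function $d_m$ attains its minimum on $Q$ at a vertex $V$, dual to some $Z\cup\{k,k'\}$. Thus
$$d_m=d_m(V)+\alpha d_k+\beta d_{k'},\qquad\bar m=\alpha\bar k+\beta\bar k',\qquad\alpha,\beta\ge0.\tag{5}$$
By Lemma 4, $\alpha+\beta$ is a positive integer. If $m\in N_x(R)$, this forces $d_m(V)=0$, so $m\in\{k,k'\}$ defines an edge of $Q$. This settles triangles and the parallel sides of trapezoids.

For $L_2$, and likewise $L_4$, move from $p$ along $d_1=d_3$ with $d_2$ decreasing. Stop at the first point $x$ where some $m\notin H$ has $d_m(x)=d_1(x)$. Then $m\in N_x(R)$ defines an edge, and its height divides 2 as in §5. Either $m_2\in N_x(R)$ too, or $d_m$ fell faster than $d_2$. In the latter case $m$ has height $\pm2$ and $m_2$ has height $\pm1$.

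(2) By inequality (1), a lattice point inside $[m_i,m_j]$ would be a fourth point of $N_p(R)$. So the differences are primitive.

By Lemma 4, the product of any two weights divides $\mu=\sum\mu_i=\det(n_2-n_1,n_3-n_1)$. So the numbers $\mu/\mu_i$ are integers whose reciprocals sum to 1. They are $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ or $(1,k,-k)$. The same divisibility leaves only the listed weights and $(4,2,2)$. In the last case all $n_i$ agree modulo 2, so two of the $m_i$ do, contradicting primitivity.

Finally, Lemma 4 lets us take $n_1=(0,1)$ and $n_2=(-\mu_1,1)$. Then $\mu_2n_1+\mu_3n_2+\mu_1n_3=0$ determines $n_3$.

(3) By (4), $p$ is the point where $d_{i-1}=d_{i+1}$ for all $i$. By (5), $m_1,m_2,m_3\in N_p(R)$ for the triangle. For the trapezoid, (5) gives $m_1,m_3\in N_p(R)$ and $m_2,m_4\in N_p(H)$.

In either case each $m\in A$ lies in the affine span of the other points $k$ with $w_k(p)\ge w_m(p)$. Let $\lambda^m$ be a dependence expressing this. For generic complex numbers $c_m$, the dependence $b=\sum c_mt^{-w_m(p)}\lambda^m$ has $-\operatorname{val}b_m=w_m(p)$ for all $m$. The exponents are rational, because $u$ is rational by the proof of Lemma 1. The polynomial $\sum b_mt^{m\cdot p}X^m$ tropicalises to $F$ and is singular at $t^{-p}$. ∎

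## 8. Why trapezoids need weights

Take $Z=\{0,\pm e_3\}$ and
$$m_1=e_1,\qquad m_2=(1,2,1),\qquad m_3=-e_1,\qquad m_4=-e_2.$$
Their convex hull $\Delta$ is a bipyramid over the square $|x|+|z|\le1$ in the plane $y=0$. Its section at $y=1$ is $|x-\frac12|+|z-\frac12|\le\frac12$. So these seven points are all its lattice points.

Put $u=0$ on $Z$, $u=-1$ on $m_1,m_3$, and $u=-2$ on $m_2,m_4$. Then $Q$ lies in $z=0$ and is cut out by
$$d_1=1-x,\qquad d_2=2-x-2y,\qquad d_3=1+x,\qquad d_4=2+y.$$
It is the trapezoid with vertices $(1,\frac12)$, $(-1,\frac32)$, $(-1,-2)$ and $(1,-2)$. The four dual tetrahedra fill $\Delta$, so (H1) and (H2) hold.

The origin is singular, since
$$(X_3-2+X_3^{-1})+t\,(X_1-2+X_1^{-1})+t^2\,(X_1X_2^2X_3+2X_2^{-1}-X_1-X_3-1)$$
is singular at $(1,1,1)$.

No other point satisfies the conditions of Lemma 1. The plane $y=0$ forces $d_2=d_4$, that is, $x=-3y$. On $Q$ this common value exceeds $1\ge\min(d_1,d_3)$, so the line $R$ forces $d_1=d_3$. Hence the only cone $C$ of the fan with $u\in C+L$ is the weight class of $u$. It has exactly four ties, and they determine the point. So (H3) holds.

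The plain average of the vertices is $(0,-\frac12)$, which is not singular. Their average with the weights $(2,2,1,1)$ is the origin. No virtual triangle accounts for the origin either, since no three of the $d_i$ agree there.
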